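\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[prop]{Remark}
\newtheorem{df}[prop]{Definition}
\newtheorem{dfs}[prop]{Definitions}
\newtheorem{notations}[prop]{Notations}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\vol}{\operatorname{vol}}

\keywords{De Rham theory, semialgebraic sets, stratified forms, Lipschitz retractions}
\subjclass{14P10, 14P25, 58A12}

\begin{document}
\title{A short proof of the De Rham theorem for $L^\infty$ forms on semialgebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shartser and Valette proved that integration identifies the cohomology of smooth $L^\infty$ forms on a compact semialgebraic set with its singular cohomology. We give a short proof which uses only textbook semialgebraic geometry and sheaf theory.

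The main simplification concerns the local Lipschitz contractibility of semialgebraic sets, which we prove from scratch. Valette's regular vector theorem is reduced to a sign test on a single graph, and the preparation theorem is replaced by an elementary estimate for polynomials.
\end{abstract}
\maketitle

\section{Introduction}

In [SV], L. Shartser and G. Valette established a De Rham theorem for compact semialgebraic sets $X\subset\R^n$. Their $L^\infty$ forms are, informally, bounded forms which are smooth on the strata of some stratification of $X$ and continuous on vectors tangent to the strata, and whose exterior derivatives have the same properties. The theorem says that integration over semialgebraic chains identifies the cohomology of such forms with singular cohomology. The purpose of this note is to give a simpler proof of the same statement (Theorem \ref{deRham}).

The difficulty is to find \emph{bounded} local primitives. They are obtained from a Lipschitz retraction. Its construction in [SV], like the one in [V2], rests on two results of Valette [V1].

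The first is the regular vector theorem: after a bi-Lipschitz homeomorphism, a nowhere dense set lies in finitely many Lipschitz graphs. Its proof (see [V3] or [V4] for recent accounts) uses partitions into almost flat pieces, a quantitative choice of directions transverse to several planes, the quasi-convex decomposition of [KP], and a four-step construction of regular systems of hypersurfaces. We replace these systems by ordered partitions of $\R^n$, called sweeps. Sweeps can be superposed, so it is enough to treat one graph, and for one graph the direction is chosen by a sign test (Proposition \ref{sweep}). None of the tools just listed is needed.

The second result compares a function with products of powers of distances, and is derived from the preparation theorem. We use distances to complex zero sets instead, for which an elementary estimate of H\"ormander [H] suffices (Lemma \ref{factor}). We then observe that on suitable vertical segments a continuous function is comparable to a power mean of its two end values. This removes the case analysis from the lifting of the retraction.

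The analytic part also becomes shorter. The retraction is not required to preserve strata, and its derivatives are not required to converge. The approximation theory of [Y] is replaced by the smoothing argument of Meyers and Serrin [MS].

Several ideas are taken from earlier work. The plan of straightening, preparing and lifting, and the induction hypothesis $\xi\circ r_t\lesssim\xi$, come from [SV] and [V2]. Confining the directions to an arbitrary open set, and subdividing a layer by means of a second system, are devices of Valette's proof of the regular vector theorem. Lemma \ref{pullback}, the proof of Stokes' formula by exhaustion and projected volumes, and the correction of a primitive one stratum at a time follow [SV]. The sheaf argument is the classical one.

Throughout, sets and maps are semialgebraic. The only exceptions are differential forms, cochains, and the auxiliary objects of smooth topology (cut-off functions, tubular neighborhoods). Smooth means $C^\infty$.

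Section \ref{sec_main} contains the definitions and the statement, and Section \ref{sec_stokes} proves Stokes' formula. In Section \ref{sec_deRham} the theorem is deduced from a Poincar\'e lemma. The retraction is built in Section \ref{sec_retract}, which is independent of the theory of forms. The Poincar\'e lemma is proved in Section \ref{sec_poincare}.

\section{The Main Result}\label{sec_main}

\begin{notations}
We write $\bd A=\overline A\setminus\inte A$. For nonnegative functions, $f\lesssim g$ means that $f\le Cg$ for a constant $C$, and $f\sim g$ means that $f\lesssim g\lesssim f$. A property is {\bf generic} if it holds outside a nowhere dense set. A partition is {\bf compatible} with $A$ if each of its members is contained in $A$ or disjoint from $A$. A {\bf stratification} of $X$ is a finite partition into smooth submanifolds such that the closure in $X$ of each stratum is a union of strata.
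\end{notations}

We use the following standard facts [BCR, Chapters 2 and 9]. Each partition below can be made compatible with finitely many given sets.
\begin{itemize}
\item $\R^n$ has a cylindrical decomposition into smooth cells on which finitely many given functions are smooth. We also use the usual consequences: dimension theory, piecewise monotonicity in one variable, and uniform bounds on the number of components of fibers.
\item Every set has a Whitney (a) stratification. It also has a stratification whose strata are semialgebraically diffeomorphic to Euclidean spaces.
\item Every compact set has a triangulation which is a smooth embedding on each open simplex.
\end{itemize}

\begin{dfs}
For a stratification $\Sigma$ of $X\subset\R^n$, put
$$\wedge^kT\Sigma:=\{(x,\nu): x\in S\in\Sigma,\ \nu\in\wedge^kT_xS\}\subset\R^n\times\wedge^k\R^n.$$
A {\bf bounded stratified $k$-form} is a continuous function $\omega:\wedge^kT\Sigma\to\R$ which is linear in $\nu$ and satisfies $|\omega(x;\nu)|\lesssim|\nu|$. It is an {\bf $L^\infty$ form} if it is smooth on each stratum and if $d\omega$, computed on each stratum, is again a bounded stratified form. Two forms are identified when they agree on a common refinement of their stratifications. The $L^\infty$ forms make up a complex $\Omega^\bullet_\infty(X)$.

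We denote by $C^\bullet(X)$ the complex of real cochains on the continuous semialgebraic singular simplices of $X$.
\end{dfs}

\begin{rk}
In [SV] the function $\omega$ is required to have a closed graph. For a bounded form this is equivalent to continuity. For compact $X$, a closed graph even forces boundedness. Otherwise there would be $(x_i,\nu_i)\to(x,0)$ with $\omega(x_i;\nu_i)=1$, whereas $\omega(x;0)=0$. So for compact $X$ our complex is that of [SV].
\end{rk}

\subsection*{Integration}
Let $P\subset\R^k$ be a compact convex polytope of dimension $k$, let $\sigma:P\to X$ be continuous, and let $\omega$ be a bounded stratified $k$-form. Near a generic point, $\sigma$ is a smooth map into one stratum. Hence $\sigma^*\omega$ is defined almost everywhere, and refining $\Sigma$ does not change it.

Let $\pi_I:\R^n\to\R^k$ run over the coordinate projections. A point where $\det d(\pi_I\sigma)\ne0$ is isolated in its fiber, and the number of isolated points of a fiber is bounded. By the area formula, for every $B\subset P$,
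\begin{equation}\label{area}
\int_B|\sigma^*\omega|\lesssim\sum_I\int_B|\det d(\pi_I\sigma)|\lesssim\sum_I\vol\big(\pi_I\sigma(B)\big).
\end{equation}
The constants are uniform when $\sigma$ varies in a semialgebraic family. In particular, $\int_\sigma\omega:=\int_P\sigma^*\omega$ is well defined. It extends linearly to chains.

\subsection*{The De Rham Theorem}
\begin{thm}[Shartser--Valette]\label{deRham}
For every compact set $X\subset\R^n$, the map
$$\psi:\Omega^\bullet_\infty(X)\to C^\bullet(X),\qquad \psi(\omega)c:=\int_c\omega,$$
is a morphism of complexes and induces an isomorphism on cohomology.
\end{thm}

\section{Stokes' Theorem}\label{sec_stokes}

Stokes' formula follows from the continuity of the integral along a homotopy.

\begin{lem}\label{continuity}
Let $P$ and $\omega$ be as above, and let $F:P\times[0,1]\to X$ be continuous. Put $F_t:=F(\cdot,t)$. Then $\int_{F_t}\omega\to\int_{F_0}\omega$ as $t\to0$.
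\end{lem}

\begin{proof}
Cylindrical decomposition has the following consequence.
\begin{itemize}
\item[$(*)$] Given a finite partition of $P\times(0,1]$, a generic $u\in P$ has a neighborhood $O$ such that $O\times(0,\eps)$ lies in one member of the partition for some $\eps>0$.
\end{itemize}
So for generic $u$ we may assume that $F|_{O\times(0,\eps)}$ and $F_0|_O$ are smooth, each with values in one stratum. For a component $f$ of $F$ put
$$G(u,t):=\pa_{u_i}f(u,t)-\pa_{u_i}f(u,0).$$
By monotonicity, $g(u):=\lim_{t\to0}G(u,t)$ exists in $[-\infty,\infty]$.

Suppose that $g$ is not generically zero. Then, up to sign, $g>c>0$ on an open set, and $(*)$ gives $G>c$ on some $O\times(0,\eps)$. Integrating along a segment of $O$ parallel to the $i$th axis and letting $t\to0$ contradicts the continuity of $f$. Hence $g=0$ generically. By $(*)$ again, $|G|\le1$ on a set $O\times(0,\eps)$ around each generic $u$.

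Since $\omega$ is continuous on $\wedge^kT\Sigma$, there is therefore a compact nowhere dense set $B\subset P$ outside which $F_t^*\omega\to F_0^*\omega$, pointwise and locally boundedly. Let $B_\delta$ be the closed $\delta$-neighborhood of $B$ in $P$. The integrals over $P\setminus B_\delta$ converge, by dominated convergence. For $0\le t\le\delta$, (\ref{area}) gives
$$\int_{B_\delta}|F_t^*\omega|\lesssim\sum_I\vol\big(\pi_IF(B_\delta\times[0,\delta])\big).$$
As $\delta\to0$, the compact sets on the right decrease to the sets $\pi_IF_0(B)$. These have dimension less than $k$, so the right-hand side tends to $0$.
\end{proof}

\begin{thm}[Stokes' formula]\label{stokes}
If $\sigma:P\to X$ is continuous, $\dim P=k\ge1$ and $\omega\in\Omega^{k-1}_\infty(X)$, then $\int_\sigma d\omega=\int_{\pa\sigma}\omega$.
\end{thm}

\begin{proof}
Suppose first that $P$ is a simplex whose interior is mapped smoothly into one stratum. Let $b$ be its barycenter. The classical formula applies to
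$$u\mapsto\sigma((1-t)u+tb),\qquad 0<t<1.$$
Let $t\to0$, using Lemma \ref{continuity} on $P$ and on each facet of $P$.

In general, choose a triangulation $T:|K|\to P$, compatible with the faces of $P$, such that the first case applies to $\sigma\circ T$ on each $k$-simplex. Orient the $k$-simplices by $P$. Their sum is the fundamental cycle of $(P,\pa P)$, so its boundary is the fundamental cycle of $\pa P$. It remains to add the formulas for these simplices and change variables.
\end{proof}

\section{De Rham Theorem}\label{sec_deRham}

We deduce Theorem \ref{deRham} from two local statements. They are proved in Sections \ref{sec_retract} and \ref{sec_poincare} respectively.

\begin{thm}[{cf. [V2, Theorem 2.3.1]}]\label{contract}
Let $X$ be locally closed and $p\in X$. There are an open neighborhood $W$ of $p$ in $X$ and a Lipschitz map $r:W\times[0,1]\to X$ with $r_0\equiv p$ and $r_1(x)=x$.
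\end{thm}

\begin{thm}[Poincar\'e Lemma]\label{poincare}
Let $X$ be locally closed, $p\in X$, and let $\omega\in\Omega^k_\infty(X)$ be closed. On some neighborhood of $p$, the form $\omega$ is constant if $k=0$, and is the exterior derivative of an $L^\infty$ form if $k\ge1$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{deRham}]
Let $\mathcal L^\bullet$ and $\mathcal C^\bullet$ be the complexes of sheaves on $X$ associated with $U\mapsto\Omega^\bullet_\infty(U)$ and $U\mapsto C^\bullet(U)$. By Theorem \ref{stokes}, $\psi$ commutes with the differentials. It defines a morphism $\mathcal L^\bullet\to\mathcal C^\bullet$ which is the identity on constants.

By Theorem \ref{poincare}, $\mathcal L^\bullet$ is a resolution of the constant sheaf $\R$. If $\varphi$ is smooth on $\R^n$ with compact support and $\omega$ is an $L^\infty$ form, then so is $\varphi\omega$. Indeed, $(d\varphi\wedge\omega)(x;\nu)$ is the value of $\omega$ on the contraction of $\nu$ with $d_x\varphi$, so it is continuous. Hence the sheaves $\mathcal L^k$ are fine.

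Moreover, $\mathcal L^k(X)=\Omega^k_\infty(X)$. A form with zero germs vanishes on a dense subset of each stratum, and so is zero. Conversely, by compactness a global section is represented by finitely many forms $\omega_i\in\Omega^k_\infty(U_i)$. Take a smooth partition of unity $(\varphi_i)$ subordinate to $(U_i)$ and a stratification of $X$ compatible with the strata of all the $\omega_i$. Then $\sum\varphi_i\omega_i$ represents the section.

The usual facts about singular cochains [B, \S\S I.7 and III.1] hold for $\mathcal C^\bullet$, because barycentric subdivision and the prism operator of a semialgebraic homotopy preserve semialgebraic chains. Namely, $C^\bullet(X)\to\mathcal C^\bullet(X)$ is onto, and its kernel, the complex of locally zero cochains, is acyclic by subdivision. The sheaves $\mathcal C^k$ are fine, being modules over $\mathcal C^0$. They form a resolution of $\R$ by Theorem \ref{contract}, applied to the open subsets of $X$.

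On a compact Hausdorff space, a morphism of fine resolutions of $\R$ which is the identity on $\R$ induces an isomorphism on the cohomology of global sections [B, \S\S II.4 and II.9]. The theorem follows.
\end{proof}

\section{Lipschitz Retractions}\label{sec_retract}

The goal of this section is the following statement.

\begin{thm}[Retraction Theorem]\label{retraction}
Let $p\in\R^n$ and let $\xi_1,\dots,\xi_l:\R^n\to[0,\infty)$ be continuous. There are an open ball $U$ centered at $p$ and a Lipschitz map $r:U\times[0,1]\to\R^n$ such that $r_0\equiv p$, $r_1(q)=q$, $r_t(p)=p$, and
$$\xi_i(r_t(q))\lesssim\xi_i(q)\qquad\text{on }U\times[0,1],\quad i=1,\dots,l.$$
\end{thm}

Theorem \ref{contract} follows by taking $\xi_1=d(\cdot,Y)$, where $Y$ is a compact neighborhood of $p$ in $X$.

We shall use twice the following gluing principle. A map on a convex set which is Lipschitz on each member of a finite closed cover is Lipschitz. To see this, cut a segment into finitely many pieces, each lying in one member of the cover.

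\subsection{Sweeps}

\begin{df}
A set $E\subset\R^n$ is {\bf stable} for a vector $v$ if $v$ has a neighborhood $V$ such that $E-tw\subset E$ for all $t\ge0$ and $w\in V$.

A {\bf sweep} of $\R^n$ is an ordered partition into {\bf layers} $L_1,\dots,L_b$, possibly empty, together with {\bf directions} $v_1,\dots,v_b\in\R^n$, subject to one condition. Putting $E_k:=L_1\cup\dots\cup L_k$ and $E_0:=\emptyset$, we require that $E_{k-1}$ and $E_k$ be stable for $v_k$, for every $k$.
\end{df}

Let $V_k$ be an open neighborhood of $v_k$ which serves for both $E_{k-1}$ and $E_k$. We record two observations.

\begin{itemize}
\item[(S1)] \emph{If $q$ and $q'=q+tw$ lie in $L_k$, with $t>0$ and $w\in V_k$, then the open segment $(q,q')$ lies in the interior of $L_k$.} Indeed, it lies in the open set $(q+\R_{>0}V_k)\cap(q'-\R_{>0}V_k)$, which misses $E_{k-1}$ and is contained in $E_k$.

\item[(S2)] \emph{Let $\phi:L_k\to\R$ take finitely many values. Suppose that, after shrinking $V_k$, we have $\phi(q)\le\phi(q')$ for all $q,q'$ as in} (S1). \emph{Then $L_k$ may be replaced by the level sets of $\phi$, in increasing order and all with direction $v_k$.} Indeed, each set $E_{k-1}\cup\{\phi\le c\}$ is stable for $v_k$.
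\end{itemize}

\begin{prop}\label{sweep}
Given finitely many subsets of $\R^n$ and a nonempty open set $V\subset\R^n$, there is a sweep compatible with these subsets whose directions lie in $V$.
\end{prop}

\begin{proof}
Call a finite family of sets, or a single set, \emph{good} if the conclusion holds for it for every $V$. We use induction on $n$, the case $n=0$ being trivial.

\smallskip
(a) \emph{The union of two good families is good.} Take a sweep $(L_k,v_k)$ with directions in $V$ compatible with the first family. We may assume that $V_k\subset V$. For each $k$, take a sweep $(L^k_j,v^k_j)_j$ with directions in $V_k$ compatible with the second family. Order the sets $L_k\cap L^k_j$ lexicographically in $(k,j)$, and give them the directions $v^k_j$. The initial unions just before and just after the layer $(k,j)$ are
$$E_{k-1}\cup(E_k\cap E^k_{j-1})\qquad\text{and}\qquad E_{k-1}\cup(E_k\cap E^k_j).$$
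Both are stable for $v^k_j$, because unions and intersections of stable sets are stable. In particular, finite unions of good sets are good.

\smallskip
(b) \emph{If $Y$ is good and has empty interior, and $\bd A\subset Y$, then $A$ is good.} Take a sweep compatible with $Y$. By (S1), a layer inside $Y$ contains no pair $q,q'$ as above. In any other layer, the segment $[q,q']$ misses $\bd A$. So (S2) applies on every layer to the indicator function of $A$.

\smallskip
(c) \emph{Cylinders $A'\times\R$ are good. So is the graph of a smooth function $f$ with bounded gradient on an open set $D\subset\R^{n-1}$.} Choose $(u,a)\in V$, a number $\delta>0$ and an open neighborhood $V'$ of $u$ such that $V'\times[a-\delta,a+\delta]\subset V$. A sweep $(L'_k,u_k)$ of $\R^{n-1}$ with directions in $V'$ gives a sweep
$$\big(L'_k\times\R,\ (u_k,a_k)\big)$$
of $\R^n$ with directions in $V$, for \emph{any} choice of $a_k\in[a-\delta,a+\delta]$. By the induction hypothesis, cylinders are good.

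For the graph, shrink $V'$ so that $|d_xf(u'-u)|\le\delta/2$ for all $x\in D$ and $u'\in V'$. Take the sweep of $\R^{n-1}$ compatible with
$$D^+:=\{x\in D: d_xf(u)\le a\}\qquad\text{and}\qquad D^-:=D\setminus D^+.$$
When $L'_k\subset D^\pm$, choose $a_k:=a\pm\delta$. On $L'_k\times\R$, the derivative of $\pm(y-f(x))$ along $(u_k,a_k)$ is then at least $\delta/2$. Since $df$ is bounded, the derivative is positive along all vectors in a neighborhood of $(u_k,a_k)$. By (S1), we may apply (S2) to $\phi=\pm\operatorname{sign}(y-f(x))$. The resulting sweep is compatible with the graph.

\smallskip
(d) \emph{Every set $A$ is good.} If $\dim A\le n-2$, then $\overline A$ lies in a cylinder with empty interior, so (b) and (c) apply.

If $\dim A=n-1$, split its smooth $(n-1)$-dimensional part according to which coordinate of the normal is largest in absolute value. Decompose each piece into cells, taking that coordinate last. This writes $A$ as the union of a set of dimension at most $n-2$ and finitely many sets which, up to a permutation of the coordinates, are graphs as in (c). So $A$ is good by (a).

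If $\dim A=n$, apply (b) with $Y=\bd A$. Finally, (a) shows that every finite family is good.
\end{proof}

\begin{cor}[{Regular vector theorem, [V1]}]\label{straighten}
Let $Z\subset\R^n$ be nonempty and nowhere dense. There are a bi-Lipschitz homeomorphism $\Phi$ of $\R^n$ and Lipschitz functions $\theta_1\le\dots\le\theta_m$ on $\R^{n-1}$ whose graphs cover $\Phi^{-1}(Z)$.
\end{cor}

\begin{proof}
Suppose that $E\ne\emptyset,\R^n$ is stable for $v\neq0$. Choose linear coordinates $(x,y)$ in which $v=(0,1)$. For some constant $M$, if $(x,y)\in E$ then $E$ contains every $(x',y')$ with $y'\le y-M|x'-x|$. Hence $f(x):=\sup\{y:(x,y)\in E\}$ is finite and $M$-Lipschitz, and
$$\{y<f(x)\}\subset E\subset\{y\le f(x)\}.$$

Now take a sweep $(L_k,v_k)_{1\le k\le m+1}$ compatible with $Z$, with nonzero directions and with the empty layers deleted. For $1\le k\le m$, the set $H_k:=\bd E_k$ is a Lipschitz graph both in direction $v_k$ and in direction $v_{k+1}$. A point lying on no $H_k$ is interior to its layer, so $Z\subset\bigcup H_k$.

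Choose a bi-Lipschitz parametrization $g_1:\R^{n-1}\to H_1$ and put $\theta_1:=0$. For $2\le k\le m$, sliding along $v_k$ is a bi-Lipschitz map from $H_{k-1}$ onto $H_k$. This gives bi-Lipschitz parametrizations
$$g_k=g_{k-1}+(\theta_k-\theta_{k-1})v_k:\R^{n-1}\to H_k,$$
where $\theta_k\ge\theta_{k-1}$ is Lipschitz. With $\theta_0:=-\infty$, set
$$\Phi(x,y):=\begin{cases}
g_k(x)+(y-\theta_k(x))v_k&\text{if }\theta_{k-1}(x)\le y\le\theta_k(x),\ 1\le k\le m,\\
g_m(x)+(y-\theta_m(x))v_{m+1}&\text{if }y\ge\theta_m(x).
\end{cases}$$
For $1\le k\le m+1$, the $k$th formula is a bi-Lipschitz map from its closed band onto $\overline{E_k}\setminus\inte E_{k-1}$. These images cover $\R^n$. The formulas agree on overlaps. So do their inverses: for $k<k'$ the two images meet in $H_k\cap\dots\cap H_{k'-1}$, where the intermediate slidings are the identity. The gluing principle now applies to $\Phi$ and to $\Phi^{-1}$.
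\end{proof}

\subsection{Factorization of functions}

The next lemma replaces the comparison with products of distances in [V1]. Its conclusion is invariant under bi-Lipschitz homeomorphisms.

\begin{lem}\label{factor}
Let $\xi_1,\dots,\xi_l:\R^n\to[0,\infty)$, with $n\ge1$. There are a nonempty closed nowhere dense set $Z$ and finitely many Lipschitz functions $\rho_j\gtrsim d(\cdot,Z)$ on $\R^n$ with the following property. On each component of $\R^n\setminus Z$, each $\xi_i$ is either zero or $\sim$ to a product of rational powers of the $\rho_j$.
\end{lem}

\begin{proof}
Let $P$ be a real polynomial of degree $e\ge1$. Let $\rho_P(q)$ be the distance from $q\in\R^n$ to the zero set of $P$ in $\mathbb C^n$. This is a $1$-Lipschitz semialgebraic function. For $P(q)\ne0$ and $s>0$ put
$$N_q(s):=\max_{\alpha\ne0}s^{|\alpha|}|\pa^\alpha P(q)|.$$
All norms on polynomials of degree at most $e$ are equivalent. Applying this to $z\mapsto P(q+sz)$ gives:
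\begin{itemize}
\item[$(\dagger)$] if $|P|\le2^e|P(q)|$ on one of the $2^n$ orthants of the ball $B(q,s)$, then $N_q(s)\lesssim|P(q)|$.
\end{itemize}

If $|z|\le\rho_P(q)$, the complex roots of $t\mapsto P(q+tz)$ have modulus at least $1$. Hence $|P(q+z)|\le2^e|P(q)|$, and $(\dagger)$ applies with $s=\rho_P(q)$. The reverse inequality follows by evaluating the Taylor expansion at $q$ at a nearest complex zero. We obtain H\"ormander's estimate [H, Lemma 11.1.4]:
\begin{equation}\label{hormander}
|P(q)|\sim N_q(\rho_P(q))=\max_{\alpha\ne0}\rho_P(q)^{|\alpha|}|\pa^\alpha P(q)|.
\end{equation}

Suppose that $Z$ contains the real zeros of $P$ and of its nonzero first derivatives, and let $s=d(q,Z)>0$. These polynomials have constant signs on $B(q,s)$. So $|P|\le|P(q)|$ on one orthant of this ball, and $(\dagger)$ and (\ref{hormander}) give $N_q(s)\lesssim N_q(\rho_P(q))$. Since $N_q(s)/s$ is nondecreasing, it follows that
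\begin{equation}\label{lower}
d(\cdot,Z)\lesssim\rho_P.
\end{equation}

Now let $\xi$ be one of the given functions. It satisfies a nontrivial identity $\sum_iP_i\xi^i=0$ with polynomial coefficients. Let $\mathcal Q$ be the finite set of all nonzero derivatives, of order zero or more, of these coefficients, for all the given functions. Put the real zeros of the members of $\mathcal Q$ into $Z$. Take for the $\rho_j$ the functions $\rho_Q$ with $Q\in\mathcal Q$ nonconstant. By (\ref{lower}), they have the required lower bound.

At a point outside $Z$ where $\xi\ne0$, the two largest terms of the identity are comparable. So $\xi\sim|P_i/P_{i'}|^{1/(i'-i)}$ there, for some $i\ne i'$. By (\ref{hormander}) and induction on the degree, $|P_i|$ and $|P_{i'}|$ are each comparable at that point to one of finitely many monomials in the $\rho_j$. All constants are uniform. Thus $\R^n\setminus Z$ is covered by finitely many sets on which $\xi$ has the required form. Add their boundaries, and a point if necessary, to $Z$.
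\end{proof}

\subsection{Proof of the Retraction Theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Write $q=(x,y)\in\R^{n-1}\times\R$, and let $\xi$ stand for any of the given functions.

\smallskip\noindent
{\bf STEP I: Straightening.}
Take $Z$ and the $\rho_j$ from Lemma \ref{factor}. The theorem is invariant under bi-Lipschitz homeomorphisms. So by Corollary \ref{straighten} we may assume that $p=0$ and that $Z$ lies in the graphs of Lipschitz functions $\theta_1,\dots,\theta_m$.

Put $\rho_{jk}(x):=\rho_j(x,\theta_k(x))$. Given $q=(x,y)$, choose $k$ so that $s:=|y-\theta_k(x)|$ is smallest. Since the graphs are Lipschitz, $s\lesssim d(q,Z)\lesssim\rho_j(q)$. We also have $|\rho_j(q)-\rho_{jk}(x)|\lesssim s$. Therefore
\begin{equation}\label{max}
\rho_j(q)\sim\max\big(s,\rho_{jk}(x)\big).
\end{equation}

\smallskip\noindent
{\bf STEP II: Power means.}
Let $\zeta_1\le\dots\le\zeta_N$ be the pointwise increasing rearrangement of the functions
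$$\pm1,\qquad\theta_k,\qquad\tfrac12(\theta_k+\theta_{k'}),\qquad\theta_k\pm\rho_{jk}.$$
The $\zeta_i$ are Lipschitz. Put $\xi^{(i)}(x):=\xi(x,\zeta_i(x))$. For $i<N$ and $0\le\tau\le1$ put
$$h_i:=\zeta_{i+1}-\zeta_i,\qquad q_i(x,\tau):=(x,\zeta_i(x)+\tau h_i(x)).$$
For rational $w\ne0$ and $0<\tau<1$, consider the power mean
$$M_w(a,b;\tau):=\big((1-\tau)a^{1/w}+\tau b^{1/w}\big)^w,$$
extended by continuity to $a,b\ge0$. It is nondecreasing and homogeneous of degree one in $(a,b)$.

We claim that there are a constant $C\ge1$ and a finite set of exponents with the following property. For each $\xi$, $i$ and $x$, one of these exponents $w$ satisfies
\begin{equation}\label{mean}
C^{-1}\xi(q_i(x,\tau))\le M_w\big(\xi^{(i)}(x),\xi^{(i+1)}(x);\tau\big)\le C\xi(q_i(x,\tau))\quad\text{for all }\tau\in(0,1).
\end{equation}

If $h_i(x)=0$, take $w=1$. Otherwise, consider the open segment described by $q_i(x,\tau)$. It lies in one component of $\R^n\setminus Z$. By the choice of the $\zeta_i$, one index $k$ serves in (\ref{max}) along the whole segment, $s$ is a positive affine function of $\tau$, and each $s-\rho_{jk}(x)$ has constant sign. So on the segment
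$$\xi\sim c\,s^w,$$
where $c\ge0$ does not depend on $\tau$, the exponent $w$ lies in a fixed finite set of rationals, and the constants are uniform.

If $c=0$ or $w=0$, then (\ref{mean}) holds with exponent $1$. Otherwise let $s_0,s_1$ be the end values of $s$. By continuity of $\xi$, they are positive if $w<0$, and in all cases the end values of $\xi$ are $\sim cs_0^w$ and $\sim cs_1^w$. Since $cs^w=M_w(cs_0^w,cs_1^w;\tau)$, the claim follows.

Let $D(\xi,i,w)\subset\R^{n-1}$ be the set of those $x$ for which (\ref{mean}) holds. It is closed, by continuity.

\smallskip\noindent
{\bf STEP III: Lifting.}
Apply the induction hypothesis at $0\in\R^{n-1}$ to the functions $h_i$, the functions $\xi^{(i)}$, and the distances to the nonempty sets $D(\xi,i,w)$. We obtain a Lipschitz map $r':U'\times[0,1]\to\R^{n-1}$. On $U'\times[-1,1]$ define
$$R_t(q_i(x,\tau)):=q_i(r'_t(x),\tau).$$
This is well defined, because $h_i(x)=0$ implies $h_i(r'_t(x))=0$. We have $R_1(q)=q$ and $R_t(0)=0$, and $R_0$ takes values in the axis $\{0\}\times\R$.

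\emph{The map $R$ is Lipschitz.} The maps $q_i(\cdot,\tau)$ are Lipschitz uniformly in $\tau$. Hence, for $q=q_i(x,\tau)$ and $\tilde q=q_i(\tilde x,\tilde\tau)$,
$$|\tau-\tilde\tau|\,h_i(x)=|q-q_i(x,\tilde\tau)|\lesssim|q-\tilde q|.$$
Since $h_i(r'_t(x))\lesssim h_i(x)$, we get
$$|R_t(q)-R_{\tilde t}(\tilde q)|\lesssim|\tau-\tilde\tau|\,h_i(r'_t(x))+|r'_t(x)-r'_{\tilde t}(\tilde x)|\lesssim|q-\tilde q|+|t-\tilde t|.$$
So $R$ is Lipschitz over each closed band, and the gluing principle applies.

\emph{We have $\xi(R_t(q))\lesssim\xi(q)$.} Let $q=q_i(x,\tau)$ and $x':=r'_t(x)$. For $\tau\in\{0,1\}$ the inequality is part of the induction hypothesis. Otherwise choose $w$ with $x\in D(\xi,i,w)$. Then $x'$ lies in the same set, and by (\ref{mean})
$$\xi(R_t(q))\lesssim M_w\big(\xi^{(i)}(x'),\xi^{(i+1)}(x');\tau\big)\lesssim M_w\big(\xi^{(i)}(x),\xi^{(i+1)}(x);\tau\big)\lesssim\xi(q).$$

It remains to contract the axis. For small $|y|$ and $0\le t\le1$ we have $\xi(0,ty)\lesssim\xi(0,y)$. This follows from continuity if $\xi(0)>0$, and from monotonicity on each side of the origin if $\xi(0)=0$. So on a small ball $U$ we may take $r_t:=2tR_0$ for $t\le\frac12$ and $r_t:=R_{2t-1}$ for $t\ge\frac12$.
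\end{proof}

\section{Proof of the Poincar\'e Lemma}\label{sec_poincare}

We first construct a continuous primitive, and then make it smooth on the strata.

For continuous forms $\alpha,\beta$ on a manifold, write $\overline d\alpha=\beta$ if $d\alpha=\beta$ in the sense of distributions. By convolution, this means that locally there are smooth forms $\alpha_i$ with $\alpha_i\to\alpha$ and $d\alpha_i\to\beta$ uniformly. The relation is therefore preserved by smooth pull-backs, including restrictions to submanifolds, and by uniform limits. It obeys the Leibniz rule for products with smooth functions.

\subsection{A continuous primitive}

\begin{lem}\label{pullback}
Let $f:A\to X$ be Lipschitz and let $\omega$ be a bounded stratified form on $(X,\Sigma)$. There is a stratification $\Sigma'$ of $A$ such that $f$ maps each stratum smoothly into a stratum, and $f^*\omega$ is a bounded stratified form.
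\end{lem}

\begin{proof}
Take a Whitney (a) stratification of the graph of $f$ compatible with the sets $A\times S$, for $S\in\Sigma$. Every vector $(v,v')$ tangent to a stratum satisfies $|v'|\le\operatorname{Lip}(f)|v|$. So the strata project diffeomorphically onto the strata of a stratification $\Sigma'$ of $A$. On these, $f$ is smooth and $f^*\omega$ is bounded.

Let $(z_i,\nu_i)\to(z,\nu)$ in $\wedge^kT\Sigma'$. Let $\hat\nu_i$ and $\hat\nu$ be the lifts of these multivectors to the strata of the graph. They are bounded. Any subsequence has a further subsequence along which the $z_i$ lie in one stratum, the tangent spaces above them converge to a space $\Lambda$, and the $\hat\nu_i$ converge.

The limit of the $\hat\nu_i$ lies in $\wedge^k\Lambda$ and projects to $\nu$. By condition (a), the same is true of $\hat\nu$. The projection is injective on $\Lambda$, so the limit is $\hat\nu$. Hence $df(\nu_i)\to df(\nu)$, and $f^*\omega$ is continuous.
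\end{proof}

\begin{lem}\label{weak}
In the situation of Theorem \ref{poincare}, let $k\ge1$. There are a neighborhood $W$ of $p$, a stratification $\Sigma_W$ of $W$ compatible with the strata of $\omega$, and a bounded stratified $(k-1)$-form $\gamma$ on $(W,\Sigma_W)$, such that each stratum is diffeomorphic to a Euclidean space and $\overline d\gamma=\omega$ on it.
\end{lem}

\begin{proof}
Take $r:W\times[0,1]\to X$ from Theorem \ref{contract}, and let $\Sigma'$ be given by Lemma \ref{pullback} for $r$. Take a cylindrical decomposition compatible with $\Sigma'$, with $t$ as last coordinate. Choose $\Sigma_W$ compatible with the projections of its cells and with the strata of $\omega$, and with strata semialgebraically diffeomorphic to Euclidean spaces.

Let $x\in S\in\Sigma_W$. For all but finitely many $t$, a neighborhood of $(x,t)$ in $S\times[0,1]$ lies in one stratum of $\Sigma'$. So we may define
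$$\gamma(x;\nu):=\int_0^1r^*\omega\big((x,t);\pa_t\wedge\nu\big)\,dt,\qquad(x,\nu)\in\wedge^{k-1}T\Sigma_W.$$
The integrand is $\lesssim|\nu|$ in absolute value. Along a convergent sequence in $\wedge^{k-1}T\Sigma_W$, it converges to its value at the limit for all but countably many $t$. By dominated convergence, $\gamma$ is a bounded stratified form.

Identify a stratum $S$ with $\R^m$, and let $Q$ be an affine $k$-simplex in it. Apply Theorem \ref{stokes} to $r$ on $[0,1]\times Q$. Since $d\omega=0$ and $r_0$ is constant, we get
$$\int_{\pa Q}\gamma=\int_Q\omega.$$
This holds for all translates of $Q$. So it also holds for the convolutions $\gamma_\eps$ and $\omega_\eps$ with a mollifier on $\R^m$. Therefore $d\gamma_\eps=\omega_\eps$, and in the limit $\overline d\gamma=\omega$ on $S$.
\end{proof}

\subsection{Regularization}

\begin{lem}\label{smooth}
Let $S\subset\R^n$ be a submanifold diffeomorphic to $\R^m$, and let $T$ be an open neighborhood of $S$. Let $\gamma$ be a continuous form on $S$ such that $\overline d\gamma$ is smooth. There is a bounded continuous form $\beta$ on $\R^n$, vanishing outside $T$, such that $\overline d\beta=0$ and $\gamma+\beta|_S$ is smooth.
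\end{lem}

\begin{proof}
Identify $S$ with $\R^m$. By the classical Poincar\'e lemma, $\overline d\gamma=d\gamma_0$ with $\gamma_0$ smooth. If $\gamma$ has degree $0$, then $\gamma-\gamma_0$ is constant and we take $\beta=0$. Otherwise, the radial homotopy operator of $\R^m$ gives a continuous form $u$ with $\overline du=\gamma-\gamma_0$. To check this, apply the operator to the convolutions of $\gamma-\gamma_0$, which are closed, and pass to the locally uniform limit.

Shrinking $T$, we may assume that there is a smooth retraction $\pi:T\to S$. Using a smooth partition of unity on $S$, write $u=\sum_{j\ge1}u_j$, where the supports are compact and locally finite. Their closed $1$-neighborhoods $K_j$ in $\R^m$ are again locally finite. Choose $\chi_j\in C_c^\infty(T)$ equal to $1$ on $K_j$.

Let $\tilde u_j$ be a convolution of $u_j$ supported in $K_j$. The forms $\tilde u_j-u_j$ and $d\tilde u_j-\overline du_j$ can be made uniformly as small as we wish. So we may assume that the continuous form
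$$\beta_j:=\overline d\big(\chi_j\,\pi^*(\tilde u_j-u_j)\big),$$
extended by zero to $\R^n$, has norm at most $2^{-j}$. Then $\beta:=\sum\beta_j$ converges uniformly, vanishes outside $T$, and satisfies $\overline d\beta=0$. On $S$ we have
$$\gamma+\beta|_S=\gamma+\sum_j(d\tilde u_j-\overline du_j)=\gamma_0+\sum_jd\tilde u_j,$$
which is a locally finite sum of smooth forms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poincare}]
If $k=0$, apply Theorem \ref{stokes} to the paths $t\mapsto r_t(x)$ of Theorem \ref{contract}.

If $k\ge1$, take $\gamma$ and $\Sigma_W$ from Lemma \ref{weak}, and list the strata in order of increasing dimension. Each stratum $S$ is disjoint from the closures of the earlier ones. So it has an open neighborhood $T$ in $\R^n$ which misses them.

Going through the list, replace $\gamma$ by $\gamma+\beta$, where $\beta$ is given by Lemma \ref{smooth} for $S$ and $T$. This makes $\gamma$ smooth on $S$ and does not change it on the earlier strata. Since $\beta$ is bounded and continuous on $\R^n$, the form $\gamma$ remains a bounded stratified form. Since $\overline d\beta=0$, we still have $\overline d\gamma=\omega$ on every stratum.

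After finitely many steps, $\gamma$ is smooth on all strata and $d\gamma=\omega$. Thus $\gamma\in\Omega^{k-1}_\infty(W)$.
\end{proof}

\end{document}
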